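# On Long-Lived Spin States in the Soliton Model of a Point Particle

Claude

*Autonomous unpublished manuscript*

**Abstract**

A particle that creates a Lorentz-contracted inhomogeneity for a nonlinear Klein–Gordon field is studied in two and three dimensions. Salimov and Ekomasov argued from a trial configuration that a light particle of this kind lowers its energy by rotating. Here the exact range of couplings admitting states below the rest energy is found. It is strictly wider than the range in which a static soliton exists. Throughout this range, for small rest mass $m$, Hamilton's equations are proved to have spin solutions with zero total momentum, nonzero angular momentum and asymptotically minimal energy. The particle follows a circle of small radius for a time $\exp(cm^{-\alpha})$, for any $0<\alpha<1/3$. In these solutions the contraction is determined by the canonical momentum. If it is tied to the coordinate velocity instead, no motion can remain at such low energies. A rotation guided along a circle of radius $L$ nevertheless stays below the rest energy for a time of order $L^{-1/2}$.

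&nbsp;

Localized solutions of nonlinear field equations have long served as classical images of particles, and one would like such an image to carry an intrinsic angular momentum. For a real Klein–Gordon field this is difficult, because a rotating lump has harmonics above the mass threshold and is expected to radiate. A rigid particle coupled linearly to this field relaxes, under suitable conditions, to uniform motion [1]. Radiationless orbits are known for special charge distributions in Maxwell's theory [2], and the metastability of slowly rotating Q-balls has been studied perturbatively [3].

Salimov [4] proposed a mechanism in which the Lorentz contraction of a moving inhomogeneity lowers the energy. Salimov and Ekomasov [5] applied it in two dimensions and interpreted it as a model of spin; see [6, 7] for the three-dimensional case and a related model. The argument of [5] takes a numerically found static soliton, keeps it frozen, and moves the particle round a vanishingly small circle. The resulting configuration is not shown to solve an evolution equation, and its angular momentum and lifetime are not determined.

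The present paper finds the exact coupling threshold for the effect (Theorem 1) and treats the guided rotation of [5] dynamically (Theorem 2). Its main result (Theorem 3) is a construction of self-consistent spin solutions with an exponentially long lifetime. We use convexity in $u^2$ as in [8], the energy–momentum method [9] and Agmon's weights [10]. We also separate out superradiant harmonics, an idea used for black holes by Dafermos and Rodnianski [11].

Let $d=2$ or $3$, $B=\{|y|<R\}\subset\mathbb R^d$ and $U_0>0$. A state $Z=(u,\eta,X,p)$ consists of a field $u\in H^1$, its time derivative $\eta\in L^2$, the position $X$, and the momentum $p=m\gamma v$, where $\gamma=(1-v^2)^{-1/2}$. The matrix $A=(1+pp^T/m^2)^{-1/2}$ contracts by $1/\gamma$ along $v$, and the inhomogeneity is $q=U_0\gamma\,\mathbf 1_{X+AB}$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and scalar product. The Hamiltonian of [5] is

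$$H=m\gamma+\tfrac12\|\eta\|^2+\mathcal E(u)+\int qW(u)\,dx,\tag{1}$$

where $\mathcal E(u)=\frac12\int(|\nabla u|^2+u^2+u^4)\,dx$ and $W(u)=2\cos^2(u/2)$. The corresponding field equation is

$$u_{tt}=\Delta u-u-2u^3+q\sin u.\tag{2}$$

Constants $C,c$ do not depend on $m$.

We begin with stationary fields. For $0\le a\le1$ put $T_au(y)=u(ay_1,y')$, and define the measure $\sigma_a$ by $\int f\,d\sigma_a=U_0\int_BT_af\,dy$. For $a=1/\gamma$, $X=0$ and $v\parallel e_1$ we have $d\sigma_a=q\,dx$. The measure $\sigma_0$ is carried by a flat disc. Let

$$S_a(u)=\mathcal E(u)+\int W(u)\,d\sigma_a,\qquad F(a)=\inf S_a.\tag{3}$$

The least energy of a particle at rest is $E_{\rm rest}=m+F(1)$. The trace theorem on the planes $x_1=\mathrm{const}$, and integration along $x_1$, give

$$\|T_au\|_{L^4(B)}\le C\|u\|_{H^1},\qquad \|T_au-T_{a'}u\|_{L^2(B)}\le C|a-a'|^{1/2}\|u\|_{H^1}.\tag{4}$$

Each $T_a:H^1\to L^2(B)$ is compact, by Rellich's theorem for $a>0$ and by (4) for $a=0$. Define

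$$U_*=\inf_u\frac{\|u\|_{H^1}^2}{\int_Bu(0,y')^2dy},\qquad U_1=\inf_u\frac{\|u\|_{H^1}^2}{\int_Bu^2dy}.\tag{5}$$

The second infimum is attained by the ground state of a spherical well, which is strictly radially decreasing. Hence $U_*<U_1$. For $R=2$ the function $e^{-|x|}$ gives $U_1<3$ in both dimensions, so the example $U_0=20$, $R=2$ of [5] lies above both thresholds.

**Lemma 1.** *Let $\sigma$ be one of the $\sigma_a$, or a positive measure with a bounded, compactly supported density. Then $S(u)=\mathcal E(u)+\int W(u)\,d\sigma$ has a minimizer $\psi$ with $0\le\psi\le\pi$, and*

$$S(u)-S(\psi)\ge\tfrac12\|u^2-\psi^2\|^2\quad\text{for all }u\in H^1.\tag{6}$$

*If $\psi\ne0$, then $\psi>0$, the only minimizers are $\pm\psi$, and $S''(\psi)$ is coercive on $H^1$.*

*Proof.* A minimizer exists by compactness of the trace, and replacing $u$ by $\min(|u|,\pi)$ does not increase $S$. The Euler–Lagrange equation is

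$$(-\Delta+1+2\psi^2)\psi=\sigma\sin\psi.\tag{7}$$

Put $Q(w)=\|w\|_{H^1}^2+2\int\psi^2w^2dx-\int\frac{\sin\psi}{\psi}w^2d\sigma$. By (7), $Q(\psi)=0$. Since $|\nabla\sqrt{\psi^2+tw^2}|^2\le|\nabla\psi|^2+t|\nabla w|^2$ for $t>0$,

$$S\big(\sqrt{\psi^2+tw^2}\big)\le S(\psi)+\tfrac t2Q(w)+O(t^2).$$

Thus $Q\ge0$. The function $1+\cos\sqrt s$ is nonnegative, is convex and decreasing on $[0,\pi^2]$, and vanishes at $\pi^2$. It therefore lies above its tangent at $s=\psi^2$ for all $s\ge0$. This gives $S(u)-S(\psi)\ge\frac12Q(u)+\frac12\|u^2-\psi^2\|^2$, and (6) follows.

If $\psi\neq0$, then $(-\Delta+1+2\pi^2)\psi$ is a nonzero positive measure, so $\psi$ is locally bounded below by positive constants. By (6) every minimizer has $|u|=\psi$, hence $u=\pm\psi$. Finally, $\cos\psi\le\sin\psi/\psi$ gives $S''(\psi)[w,w]\ge Q(w)+4\int\psi^2w^2>0$ for $w\ne0$. This form is a compact perturbation of $\|w\|^2_{H^1}$, so it is coercive. ∎

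Denote the nonnegative minimizer of $S_a$ by $\phi_a$, and put $\phi=\phi_0$. By uniqueness, $\phi_a$ has all the symmetries of $\sigma_a$.

**Theorem 1.** *If $U_0\le U_*$, then $H\ge E_{\rm rest}$ for every state and every $m$. If $U_0>U_*$, then $\Gamma=F(1)-F(0)>0$ and, for $m\le1$,*

$$F(0)\le\inf H\le F(0)+Cm^{1/3}.$$

*A static soliton $\phi_1\neq0$ exists only for $U_0>U_1$.*

*Proof.* For $a>0$, Steiner symmetrization in $x_1$ does not increase $S_a(\phi_a)$, by the Pólya–Szegő and Hardy–Littlewood inequalities. So $\phi_a$ is nonincreasing in $|x_1|$, and $F(0)\le S_0(\phi_a)\le F(a)$. In particular $H\ge m\gamma+F(1/\gamma)\ge F(0)$.

If $U_0\le U_*$, the inequality $W\ge2-u^2/2$ gives $F(0)=2U_0|B|=S_a(0)$. Then $F$ is constant and $H\ge E_{\rm rest}$. If $U_0>U_*$, a small multiple of a suitable test function gives $F(0)<2U_0|B|$, so $\phi\ne0$. The same reasoning shows that $\phi_1\ne0$ exactly when $U_0>U_1$.

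Let $U_0>U_*$, and suppose $F(a)=F(0)$ for some $a>0$. Then $\phi_a=\phi$, and (7) gives $\sigma_a\sin\phi=\sigma_0\sin\phi$. These measures are mutually singular, so both vanish, and (7) forces $\phi=0$. This contradiction proves

$$F(a)>F(0)\qquad(0<a\le1).\tag{8}$$

For the upper bound take $u=\phi$, $\eta=0$, $X=0$ and $p=m^{1/3}e_1$. Then $m\gamma\le2m^{1/3}$ and $1/\gamma\le m^{2/3}$, and (4) gives the result. ∎

From now on $U_0>U_*$. By (4) and Hölder's inequality, $S_a''(u)$ is norm continuous in $(a,u)$. Hence there is $c_0>0$ such that

$$S_a''(u)[w,w]\ge c_0\|w\|_{H^1}^2\quad\text{if $a$ is small and $u$ is $H^1$-close to $\pm\phi$}.\tag{9}$$

Let $\phi_{X,n}$ be $\phi$ moved rigidly so that $0$ goes to $X$ and $e_1$ goes to the unit vector $n$. The measure $\sigma_0\sin\phi$ in (7) is nonzero and even, and has a density on the plane $x_1=0$. Therefore $\phi_{X,n}$ determines $X$ and $\pm n$. For a state we put $n=p/|p|$.

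**Lemma 2.** *Let $Z_j$ be states with masses $m_j$ and bounded $X_j$. Let $\omega_j\to0$, and let $\Omega_j:H^1\to L^2$ have norm at most $1/4$ and tend strongly to zero. Suppose*

$$H(Z_j)+\langle\eta_j,\Omega_ju_j\rangle-\omega_j|p_j|\le F(0)+o(1).$$

*Then $m_j\gamma_j\to0$, $\gamma_j\to\infty$, $\|\eta_j\|\to0$ and $\min_\pm\|u_j\mp\phi_{X_j,n_j}\|_{H^1}\to0$.*

*Proof.* Since $|p|\le m\gamma$, the hypothesis bounds $m_j\gamma_j$, $\eta_j$ and $u_j$. Along a subsequence, and in suitable coordinates, $X_j\to0$, $n_j\to e_1$, $1/\gamma_j\to a$, and $u_j=u+w_j$ with $w_j\rightharpoonup0$. By (4) and compactness, the interaction term converges to $\int W(u)\,d\sigma_a$. Also $|\langle\eta_j,\Omega_ju_j\rangle|\le\frac14\|\eta_j\|\|w_j\|_{H^1}+o(1)$. The left side of the hypothesis is therefore at least

$$S_a(u)+(1-|\omega_j|)m_j\gamma_j+\tfrac38\big(\|\eta_j\|^2+\|w_j\|_{H^1}^2\big)+o(1).$$

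By (8) and Lemma 1, $a=0$, $u=\pm\phi$, and the remaining terms tend to zero. ∎

We now set the particle in motion. First we keep the identification $v=\dot X$ made in [5].

**Theorem 2.** *(a) Let $U_0>U_1$ and $0<v_0<1$. There are $h,c>0$ with the following property for all small $m$ and $L$. If the particle is guided at speed $v_0$ round a circle of radius $L$, then (2) has a solution with $H(t)\le E_{\rm rest}-h$ for $|t|\le cL^{-1/2}$.*

*(b) Let $U_0>U_*$. There is $h>0$ such that, for every $m$, no continuous path of states with $\dot u=\eta$ and $\dot X=v$ satisfies $H\le F(0)+h$ throughout a unit time interval.*

*Proof.* (a) Put $a=\sqrt{1-v_0^2}$. By symmetrization, $\phi_1$ is radially nonincreasing, and it is $C^1$ by (7). It is not constant in $B$: otherwise $\phi_1'(R)=0$, and (7) would make it increase for $r>R$. Hence $S_a(\phi_1)=F(1)-4h$ for some $h>0$.

Centre the circle at the origin, so that $q(t)$ rotates rigidly. Let $\bar q$ be its time average, $\bar S(u)=\mathcal E(u)+\int\bar qW(u)$, and $\psi$ the minimizer from Lemma 1. Both $\bar q$ and $\psi$ are rotation invariant. As $L\to0$ we have $\bar S(\phi_1)\to S_a(\phi_1)$, so $\bar S(\psi)\le F(1)-3h$ for small $L$.

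Solve (2) with data $(\psi,0)$. Put $g=q-\bar q$ and $\mathcal D=\frac12\|\eta\|^2+\bar S(u)-\bar S(\psi)$. Then $\dot{\mathcal D}=\langle g\sin u,\eta\rangle$. Let $g_L$ be the spatial mollification of $g$ at scale $L$. Since $\|g(\cdot+z)-g\|\le C|z|^{1/2}$, we have $\|g-g_L\|\le CL^{1/2}$ and $\|\nabla g_L\|\le CL^{-1/2}$.

The function $g_L$ has zero mean over the period $2\pi L/v_0$. So $\beta=\int_0^tg_L\,dt'$ satisfies $\|\beta\|_\infty\le CL$ and $\|\nabla\beta\|\le CL^{1/2}$, and it is supported in a fixed ball. While $\mathcal D\le1$,

$$\frac d{dt}\big(\mathcal D-\langle\beta\sin u,\eta\rangle\big)=\langle(g-g_L)\sin u,\eta\rangle-\langle\beta\eta\cos u,\eta\rangle-\langle\beta\sin u,u_{tt}\rangle=O(L^{1/2}),$$

where we used (2) and one integration by parts. Thus $\mathcal D\le C(L+L^{1/2}|t|)$.

Rotation invariance gives $\int gW(\psi)=0$, and $|W(u)-W(\psi)|\le\frac12|u^2-\psi^2|$. By (6),

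$$H\le m\gamma+\bar S(\psi)+\mathcal D+C\mathcal D^{1/2}.$$

This proves (a) for small $m$ and $c$.

(b) Suppose there are paths on $[0,1]$ with $H\le F(0)+1/j$, normalized by $X_j(0)=0$ and $n_j(0)=e_1$. Apply Lemma 2 with $\Omega_j=0$ and $\omega_j=0$. Uniformly in $t$, we get $|v_j|\to1$ and $\|u_j(t)-u_j(0)\|\to0$, and hence $\|\phi_{X_j(t),n_j(t)}-\phi\|\to0$. So $X_j(t)\to0$ and, by continuity in $t$, $n_j(t)\to e_1$ uniformly. But then $X_j(1)=\int_0^1v_j\,dt\to e_1$, a contradiction. ∎

The obstruction in (b) is related to the known difficulty of having motion at an energy minimum [12]. It shows that any dynamics near the bottom of the energy must give up $\dot X=v$. We therefore use (1) as a Hamiltonian in the canonical variables $(u,\eta)$ and $(X,p)$. Equation (2) is unchanged, and the particle obeys

$$\dot X=\partial_pH=v+\partial_p\!\int qW(u)\,dx,\qquad \dot p=-\partial_XH.\tag{10}$$

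For $d=3$ we restrict ourselves from here on to states symmetric under $x_3\to-x_3$. Thus $X$ and $p$ always lie in the $(x_1,x_2)$-plane. Let $\mathcal R_s$ be the rotation of this plane through the angle $s$, let $x^\perp=(-x_2,x_1)$, and let $\partial_\theta=x^\perp\cdot\nabla$.

The right sides of (10) are Hölder continuous. If $m\le1$ and $|p|,|p'|,\|u\|_{H^1},\|u'\|_{H^1}\le C$, then for some fixed $N$

$$|\nabla_{X,p}H(Z)-\nabla_{X,p}H(Z')|\le Cm^{-N}\big(|X-X'|+|p-p'|+\|u-u'\|_{L^2(X+B)}\big)^{1/2}.\tag{11}$$

Indeed, differentiating $U_0\int_BW(u(X+Ay))\,dy$ gives integrals $\int q\,Y\cdot\nabla W(u)\,dx$ with affine vector fields $Y$. Their coefficients, with the $p$-derivatives of these, are bounded by powers of $1/m$. For a change of $(X,p)$, use $\|q-q'\|\le Cm^{-N}(|X-X'|+|p-p'|)^{1/2}$. For a change of $u$, map the ellipsoid onto $B$, integrate by parts, and use $\|f\|^2_{L^2(\partial B)}\le C\|f\|_{L^2(B)}\|f\|_{H^1(B)}$.

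For a prescribed continuous path $(X,p)$, equation (2) is locally solvable in $H^1\times L^2$ by contraction, and the solution depends continuously on the path. Schauder's theorem applied to the integrated form of (10) then gives a local solution of the coupled system, with the same reflection symmetry. The linear energy identity and the chain rule show that $H$ is conserved, so solutions continue for all time. Uniqueness will not be needed.

Let $\Lambda:H^1\to L^2$ be bounded and skew-symmetric, and let it commute with $\Delta$. Every solution satisfies

$$\frac d{dt}\langle\eta,\Lambda u\rangle=\langle q\sin u-2u^3,\Lambda u\rangle,\qquad \frac d{dt}(X^\perp\!\cdot p)=\langle q\sin u,\partial_\theta u\rangle.\tag{12}$$

The first identity follows from (2) by truncating high frequencies and passing to the limit. The second expresses the rotation invariance of $H$. Taking $\Lambda=\nabla$ shows that the total momentum $P=p-\langle\eta,\nabla u\rangle$ is conserved.

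**Theorem 3.** *Let $U_0>U_*$, $0<\alpha<1/3$ and $\omega=m^\alpha$. There is $c>0$ such that, for all small $m$, the set of states with $P=0$ and $X=0$ contains a nonempty relatively open subset with the following property. Every solution of (2), (10) starting in it satisfies (i)–(iii), with $o(1)\to0$ uniformly as $m\to0$.*

*(i) Its energy is $H=F(0)+O(m^{1/3}+\omega^2)=E_{\rm rest}-\Gamma+o(1)$. For all $t\in\mathbb R$ we have $|v(t)|=1-o(1)$, and $u(t)$ is $o(1)$-close in $H^1$ to $\pm\phi_{X(t),n(t)}$.*

*(ii) There is a vector $\xi$ such that, for $|t|\le e^{c/\omega}$,*

$$|X(t)-(\mathcal R_{\omega t}\xi-\xi)|+|p(t)-\mathcal R_{\omega t}p(0)|\le e^{-c/\omega}.\tag{13}$$

*The radius $L=|\xi|$ of the orbit satisfies*

$$L=(1+o(1))\frac{|p(0)|}{\omega\|\partial_1\phi\|^2},\qquad m^{1-\alpha}\le L\le C(m^{1/3-\alpha}+m^\alpha).\tag{14}$$

*(iii) For the same times, the angular momentum near the particle is*

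$$X^\perp\!\cdot p-\int_{|x|<\omega^{-1/2}}\eta\,\partial_\theta u\,dx=(1+o(1))\,\omega\|\partial_\theta\phi\|^2>0.\tag{15}$$

*Proof.* The usual functional, energy minus $\omega$ times angular momentum, is unbounded below because of waves far from the axis. We remove the harmonics responsible for this. They barely reach the particle, so the modified functional is almost conserved.

*Step 1. The truncated rotation.* Fix $0<b\le1/4$ with $b^2\le c_0/2$, and put

$$\rho=\frac b{16\omega},\qquad\varepsilon=e^{-\rho/4},\qquad B_r=\{|x|<r\}.$$

As $m\to0$, every positive power of $\varepsilon$ is smaller than every power of $m$.

Expand functions of $(x_1,x_2)$ in the cylindrical waves $J_l(\kappa r)e^{il\theta}$; for $d=3$ do this at each fixed $x_3$. Let $\Pi$ be the orthogonal projection onto the waves with $\omega|l|\le b\sqrt{1+\kappa^2}$. Put $\Omega=\omega\partial_\theta\Pi$ and $\Theta=\omega\partial_\theta-\Omega$. The operator $\Omega$ is real and skew-symmetric, commutes with $\Delta$ and with $x\to-x$, and satisfies $\|\Omega f\|\le b\|f\|_{H^1}$. We claim that

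$$\|\Theta f\|_{L^2(B_{4\rho})}\le\varepsilon^{32}\|f\|,\qquad\|\Theta f\|\le\varepsilon^{32}\|f\|\ \text{ if }\operatorname{supp}f\subset B_{4\rho}.\tag{16}$$

The discarded waves have $|l|>16\rho$ and $\kappa<|l|/(16\rho)$. For $r\le4\rho$ they satisfy

$$|J_l(\kappa r)|\le\frac{(\kappa r/2)^{|l|}}{|l|!}\le(e/8)^{|l|}\le e^{-|l|}.$$

By the Cauchy–Schwarz inequality in $\kappa$, the norm of $\Theta$ on the $l$-th harmonic, as a map into $L^2(r<4\rho)$, is at most $\omega l^2e^{-|l|}/8\le e^{-|l|/2}\le\varepsilon^{32}$. Orthogonality of the harmonics gives the first bound in (16), and duality gives the second. In particular $\Omega\to0$ strongly on $H^1$ as $m\to0$.

On $\Sigma=\{Z:P=0,\ |X|\le1\}$ define

$$\mathcal K=H-\omega X^\perp\!\cdot p+\langle\eta,\Omega u\rangle\ge0,\qquad D=\mathcal K-\inf_\Sigma\mathcal K.$$

The state $u=\phi$, $X=0$, $p=m^{1/3}e_1$, $\eta=m^{1/3}\partial_1\phi/\|\partial_1\phi\|^2$ belongs to $\Sigma$. As in Theorem 1 it gives

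$$\inf_\Sigma\mathcal K\le F(0)+Cm^{1/3}.\tag{17}$$

So the conclusions of Lemma 2 hold uniformly for states in $\Sigma$ with $D\le\varepsilon^2$.

*Step 2. Near-minimizers almost satisfy the equations of rigid rotation.* Let $Z\in\Sigma$ and $D\le\varepsilon^{2k}$, where $k=1$ or $3$. By Lemma 2 the matrix $G_{ij}=\langle\partial_iu,\partial_ju\rangle$, $i,j=1,2$, is uniformly positive definite. Define $\lambda$ and $\Lambda$ by

$$G\lambda=-p-\langle\Omega u,\nabla u\rangle,\qquad\Lambda=\Omega+\lambda\cdot\nabla.\tag{18}$$

Then $\lambda=o(1)$ and $\langle\eta+\Lambda u,\nabla u\rangle=0$. With $\lambda$ frozen, consider

$$\mathcal G=\mathcal K-\lambda\cdot P=H-(\omega X^\perp+\lambda)\cdot p+\langle\eta,\Lambda u\rangle.$$

Give one of $u,\eta,p,X$ an increment of small norm $s$, varying $X$ only if $|X|\le1/2$. Restore $P=0$ by adding $\beta\cdot\nabla u$ to $\eta$; this is possible with $|\beta|\le Cs$. The correction changes $\mathcal G$ by $O(s^2)$, because $\partial_\eta\mathcal G=\eta+\Lambda u$ is orthogonal to $\nabla u$.

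The new state lies in $\Sigma$, where $\mathcal G=\mathcal K$, so $\mathcal G$ decreases by at most $D$. The Taylor remainder is $O(s^2)$ for increments of $u$ or $\eta$, uniformly in $\gamma$ by (4). It is $O(m^{-N}s^{3/2})$ for increments of $p$ or $X$, by (11).

Write $S(u)=\mathcal E(u)+\int qW(u)$. Taking $s=\varepsilon^k$ for the field, and eliminating $\eta$ from the second relation, we get

$$\|\eta+\Lambda u\|\le C\varepsilon^k,\qquad|S'(u)[w]-\langle\Lambda u,\Lambda w\rangle|\le C\varepsilon^k\|w\|_{H^1}.\tag{19}$$

Taking $s=\varepsilon^{4/3}$ for the particle, we get

$$|\partial_pH-\omega X^\perp-\lambda|\le\varepsilon^{3/5},\qquad|\partial_XH+\omega p^\perp|\le\varepsilon^{3/5}\quad(|X|\le\tfrac12).\tag{20}$$

*Step 3. Localization.* Let $\zeta=\exp\big(\frac14\min(|x|,k\rho)\big)$. Then $1\le\zeta\le\varepsilon^{-k}$ and $|\nabla\zeta|\le\zeta/4$. The function $\zeta-\varepsilon^{-k}$ is radial and supported in $\overline B_{3\rho}$. By (16), the commutator $[\Omega,\zeta]$ has $L^2$ norm at most $2\varepsilon^{29}$. Since $b\le1/4$ and $\lambda=o(1)$,

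$$\|\zeta^{\pm1}\Lambda(\zeta^{\mp1}f)\|\le\tfrac13\|f\|_{H^1}.$$

Put $f=\zeta u$ and take $w=\zeta^2u$ in (19). We have

$$\langle u,w\rangle_{H^1}=\|f\|_{H^1}^2-\|u\nabla\zeta\|^2\ge\tfrac{15}{16}\|f\|_{H^1}^2,\qquad|\langle\Lambda u,\Lambda w\rangle|\le\tfrac19\|f\|_{H^1}^2.$$

Moreover $\langle u^3,w\rangle\ge0$, $|\langle q\sin u,w\rangle|\le C$ by (4), and $\varepsilon^k\|w\|_{H^1}\le C\|f\|_{H^1}$. So $f$ is bounded in $H^1$. Together with the first bound in (19), this gives

$$\|\zeta u\|_{H^1}+\|\zeta\eta\|\le C.\tag{21}$$

In particular, the fields have norm $O(\varepsilon^k)$ outside $B_{k\rho}$.

Take $k=1$ and split $u$ by a radial cutoff between $\rho$ and $\rho+1$. Then (16) and (21) give

$$\|\Omega u\|\le C\omega,\qquad|\langle\Omega w,\nabla u\rangle|\le C\omega\|w\|_{H^1}.\tag{22}$$

Since $\mathcal K\ge(1-\omega)m\gamma+F(0)-\frac12\|\Omega u\|^2$, (17) yields

$$|p|\le m\gamma\le C(m^{1/3}+\omega^2)=o(\omega).\tag{23}$$

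Now (18) and (19) give $\|\eta\|\le C\omega$. Hence $H=\mathcal K+O(\omega^2)$, and so $H=F(0)+O(m^{1/3}+\omega^2)$.

*Step 4. The initial data.* We take the relatively open set

$$\mathcal O=\{Z\in\Sigma:X=0,\ D<\varepsilon^2/2\}.$$

To see that it is nonempty, choose $Z\in\Sigma$ with $D\le\varepsilon^6$. By (21) with $k=3$, its fields differ by $O(\varepsilon^3)$ from fields $(u_1,\eta_1)$ supported in $B_{3\rho+1}$. By (16),

$$\mathcal K=H-\omega X^\perp\!\cdot p+\omega\langle\eta_1,\partial_\theta u_1\rangle+O(\varepsilon^3).$$

The same formula holds for the state translated by $-X$. The translation preserves $H$ and $P$, and removes the term $-\omega X^\perp\cdot p$. It changes the last scalar product by $-X^\perp\cdot\langle\eta_1,\nabla u_1\rangle=-X^\perp\cdot p+O(\varepsilon^3)$. These changes cancel, so the translated state has $D\le C\varepsilon^3$ and belongs to $\mathcal O$.

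For data in $\mathcal O$, part (i) now follows from Step 3, conservation of $H$, and Lemma 2 with $\Omega_j=0$, applied after translating $X(t)$ to the origin.

*Step 5. The radius.* Let $Z\in\mathcal O$, $u^-(x)=u(-x)$ and $w=u-u^-$. By (19), the functional $S'(u)-\langle\Omega u,\Omega\,\cdot\rangle$ has norm $O(|\lambda|+\varepsilon)$. The same holds for $u^-$, because $q$ is even. Both functions are close to the same even function $\pm\phi_{0,n}$. Subtracting, testing with $w$ and using (9), we obtain

$$(c_0-b^2)\|w\|_{H^1}\le C(|\lambda|+\varepsilon).$$

The vector $\langle\Omega u,\nabla u\rangle$ changes sign when $u$ is replaced by $u^-$. Hence, by (22),

$$2\langle\Omega u,\nabla u\rangle=\langle\Omega w,\nabla u\rangle+\langle\Omega u^-,\nabla w\rangle=O\big(\omega(|\lambda|+\varepsilon)\big).$$

Lemma 2 and the symmetry of $\phi$ give $Gn=\|\partial_1\phi\|^2n+o(1)$. Also $|p|/m\to\infty$, so $\varepsilon^{3/5}=o(|p|)$. Thus (18) and (20) give

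$$\dot X(0)=-\frac{p(0)}{\|\partial_1\phi\|^2}+o(|p(0)|).$$

Define $\xi$ by $\omega\xi^\perp=\dot X(0)$. Then (14) follows from (23) and $|p|/m\to\infty$.

*Step 6. The evolution.* Consider a solution starting in $\mathcal O$. Take the largest time interval containing $0$ on which

$$|t|\le\varepsilon^{-1/10},\qquad|X|\le\tfrac12,\qquad D\le\varepsilon^2.$$

Steps 2 and 3 apply there with $k=1$. By (12),

$$\dot D=-\langle q\sin u,\Theta u\rangle-2\langle u^3,\Omega u\rangle.$$

The first term is $O(m^{-1/2}\varepsilon^{32})$ by (16). In the second, the region $B_\rho$ contributes $O(\varepsilon^{32})$, because $\int_{B_\rho}u^3\partial_\theta u\,dx=0$. The exterior contributes at most $C\|u\|^3_{L^6(|x|>\rho)}\le C\varepsilon^3$, by (21). Therefore

$$D\le\varepsilon^2/2+C\varepsilon^3|t|<\varepsilon^2.\tag{24}$$

Pass to the rotating frame by putting $\tilde p=\mathcal R_{-\omega t}p$ and $\tilde u(t,y)=u(t,X+\mathcal R_{\omega t}y)$. By (20), $|\dot{\tilde p}|\le\varepsilon^{3/5}$. At the point $x=X+\mathcal R_{\omega t}y$,

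$$\partial_t\tilde u=(\eta+\Lambda u)+\Theta u+(\dot X-\omega X^\perp-\lambda)\cdot\nabla u.$$

By (16), (19) and (20), this is $O(\varepsilon^{3/5})$ in $L^2(B)$. Hence

$$|\tilde p(t)-\tilde p(0)|+\|\tilde u(t)-\tilde u(0)\|_{L^2(B)}\le C\varepsilon^{1/2}.$$

By Euclidean invariance, $\mathcal R_{-\omega t}\dot X(t)$ equals $\partial_pH$ evaluated at the field $\tilde u(t)$, position $0$ and momentum $\tilde p(t)$. So (11) gives

$$|\dot X(t)-\mathcal R_{\omega t}\dot X(0)|\le Cm^{-N}\varepsilon^{1/4}.\tag{25}$$

Integration in $t$ yields (13) with $e^{-c/\omega}=\varepsilon^{1/10}$. In particular $|X|\le2L+\varepsilon^{1/10}<1/2$. This and (24) show that the interval is all of $|t|\le\varepsilon^{-1/10}$, which proves (ii).

Finally, $X=o(1)$ and $\dot X=o(\omega)$ on this interval, so (20) gives $\lambda=o(\omega)$. By (16) and (19), $\eta=-\omega\partial_\theta u+o(\omega)$ in $L^2(B_\rho)$. By (23), $X^\perp\cdot p=o(\omega)$. The left side of (15) is therefore

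$$\omega\int_{|x|<\omega^{-1/2}}|\partial_\theta u|^2dx+o(\omega).$$

Lemma 2 controls this integral on every fixed ball, and (21) makes the remaining part uniformly small. So it tends to $\|\partial_\theta\phi\|^2$, which is finite. The limit is positive because $\phi_{0,n}$ determines $\pm n$, so that $\phi$ is not rotation invariant. ∎

Thus the Hamiltonian of [5] has states below the rest energy for light particles exactly when $U_0>U_*$. This includes the couplings $U_*<U_0\le U_1$, for which a particle at rest binds no soliton. In the whole range, Hamilton's equations have spin states in which a flattened soliton turns about its centre, the particle runs round a short orbit, and the energy lies about $\Gamma$ below that of rest. These states fill an open set at zero total momentum (within the mirror-symmetric class when $d=3$), and they persist for exponentially many revolutions.

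Two limits of the result should be noted. Exact periodicity for infinite time is not claimed. Also, in Theorem 3 the velocity $v=p/\sqrt{m^2+p^2}$ that fixes the contraction differs from $\dot X$; by Theorem 2(b), this cannot be avoided at these energies.
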